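# Multi-User MISO Interference Channels with Single-User Detection: A Least-Power Proof of the Optimality of Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract**

For an interference channel with multi-antenna transmitters, Gaussian inputs, and single-antenna receivers that treat interference as noise, Shang, Chen, and Poor showed that beamforming achieves the boundary of the rate region. A one-paragraph proof is given here. Among the input covariances that support a given rate tuple, choose those of least total power. A covariance of rank two or more would spend power in a direction that its own receiver cannot see, so every rank is at most one. The proof needs only the existence of a minimum and a dimension count. It covers real and complex channels with any numbers of users and antennas, and it shows that every point of the region is attained exactly by beamforming.

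## I. Introduction

In an interference channel (IC), several transmitter-receiver pairs share one medium. When the receivers use single-user detection (SUD), that is, treat interference as noise, the rates achievable with Gaussian inputs are explicit functions of the input covariance matrices. Optimizing them is nevertheless a non-convex problem. For the multiple-input single-output (MISO) IC, Shang, Chen, and Poor [1, Theorem 3] proved that beamforming, i.e., covariances of rank at most one, achieves all boundary points of the SUD rate region. Their proof fixes the interference powers and reduces the dimension by successive unitary transformations and a matrix completion lemma. It then combines the Karush-Kuhn-Tucker conditions with an extension of Sylvester's law of inertia.

Several other proofs are known. Zhang and Cui [2], building on [3], solve the interference-constrained subproblem by Lagrange duality. Mochaourab and Jorswieck [4] use supporting hyperplanes of each transmitter's power gain region. Björnson *et al.* [5] reduce a more general statement to a quoted rank-one lemma for semidefinite programs (cf. [6]).

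The shortest alternative that we know comes from joint radar and communication design. Liu *et al.* [7, Theorem 1 and (33)] replace a covariance $\mathbf S$, intended for a channel $\boldsymbol h$, by the beam $\mathbf S\boldsymbol h/\sqrt{\boldsymbol h^\dagger\mathbf S\boldsymbol h}$. This explicit construction carries over to the MISO IC. After setting aside a zero denominator, one checks that the signal power is preserved, and the Cauchy-Schwarz inequality shows that power and interference do not grow. The new rates dominate the old ones, which settles the Pareto-optimal points. To land exactly on the other boundary points takes a second step, in which surplus power is removed (see Section IV).

In this paper we observe that removing surplus power is the only step needed. Applied to the covariances themselves, it gives the rank bound and the exact rates at once. No beamformer has to be constructed or verified, and no multiplier, separating hyperplane, or result from the papers above is used.

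The ingredients have precedents. Power minimization under rate constraints, and the existence of rank-one solutions for its semidefinite form, are classical in downlink beamforming [8], [9]. So is the fact that the rate constraints are tight at the minimum. Li and Ma [10, Corollary 1] use an auxiliary power minimization to select a rank-one optimizer of a secrecy rate. Perturbing a matrix within its range is the standard device of rank reduction [9], [11]. There the perturbation preserves every constraint value, so the rank bound grows with the number of constraints. Our perturbation only removes power, so it has to preserve just one quantity, the desired signal.

Section II states the model and gives a short derivation of the two-user rate region of [1]. Section III contains the proof of the main theorem and uses nothing from Section II except the definitions. Section IV works out an example, and Section V concludes.

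Our notation is as follows.

- Vectors and matrices are in boldface, and $(\cdot)^\dagger$ is the conjugate transpose.
- For Hermitian matrices, $\mathbf A\succeq\mathbf B$ says that $\mathbf A-\mathbf B$ is positive semi-definite.
- $\operatorname{tr}(\mathbf A)$ is the trace of $\mathbf A$, $\operatorname{range}(\mathbf A)$ is its column space, and $\operatorname{rank}(\mathbf A)$ is the dimension of that space.

## II. Two-user MISO IC with single-user detection

### A. Channel model

We state the model for $m$ users. Receiver $i$ observes

$$Y_i=\sum_{j=1}^m \boldsymbol h_{ji}^\dagger\boldsymbol x_j+N_i. \tag{1}$$

The channels $\boldsymbol h_{ji}\in\mathbb C^{t_j}$ are arbitrary; in particular, they may be zero or linearly dependent. The inputs and noises are independent and circularly symmetric Gaussian, $\boldsymbol x_j$ has covariance $\mathbf S_j$, and $N_i$ has unit variance. A tuple $\mathcal S=(\mathbf S_1,\dots,\mathbf S_m)$ is *admissible* if $\mathbf S_i\succeq\mathbf 0$ and $\operatorname{tr}(\mathbf S_i)\le P_i$ for all $i$. Its SUD rates are

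$$R_i(\mathcal S)=\log\left(1+\frac{\boldsymbol h_{ii}^\dagger\mathbf S_i\boldsymbol h_{ii}}{1+\sum_{j\ne i}\boldsymbol h_{ji}^\dagger\mathbf S_j\boldsymbol h_{ji}}\right), \tag{2}$$

and the SUD rate region is

$$\mathcal R=\bigcup_{\mathcal S\text{ admissible}}\left\{\boldsymbol r:\ 0\le r_i\le R_i(\mathcal S),\ i=1,\dots,m\right\}. \tag{3}$$

The admissible set is compact and each $R_i$ is continuous on it, so $\mathcal R$ is compact and contains its boundary. It also contains every rate tuple that maximizes a weighted sum $\sum_i\mu_iR_i$ with $\mu_i\ge0$, which is how boundary points are described in [1].

For real channels, all vectors and matrices are real and the logarithms carry a factor $\frac12$. The proofs below are unchanged.

### B. The SUD rate region of a two-user MISO IC

Let $m=2$ and $\{i,j\}=\{1,2\}$. Define $\theta_i\in[0,\frac\pi2]$ by $\cos\theta_i=|\boldsymbol h_{ij}^\dagger\boldsymbol h_{ii}|/(\|\boldsymbol h_{ij}\|\|\boldsymbol h_{ii}\|)$, and put $\theta_i=0$ if either vector is zero.

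*Theorem 1* ([1, Theorem 1]): The region $\mathcal R$ is the union, over $\psi_1\in[0,\frac\pi2-\theta_1]$ and $\psi_2\in[0,\frac\pi2-\theta_2]$, of the rectangles

$$0\le r_i\le\log\left(1+\frac{P_i\|\boldsymbol h_{ii}\|^2\sin^2(\theta_i+\psi_i)}{1+P_j\|\boldsymbol h_{ji}\|^2\sin^2\psi_j}\right),\qquad i=1,2.$$

*Proof:* Fix $i$. Choose a unit vector $\boldsymbol a$ of which $\boldsymbol h_{ij}$ is a scalar multiple, and such that

$$\boldsymbol h_{ii}=\|\boldsymbol h_{ii}\|(\boldsymbol a\cos\theta_i+\boldsymbol b\sin\theta_i).$$

Here $\boldsymbol b$ is a unit vector orthogonal to $\boldsymbol a$ if $\theta_i>0$, and $\boldsymbol b=\mathbf 0$ otherwise. An admissible $\mathbf S_i$ has $\boldsymbol a^\dagger\mathbf S_i\boldsymbol a+\boldsymbol b^\dagger\mathbf S_i\boldsymbol b\le P_i$. Hence $\|\mathbf S_i^{1/2}\boldsymbol a\|=\sqrt{P_i}\sin\psi_i$ and $\|\mathbf S_i^{1/2}\boldsymbol b\|\le\sqrt{P_i}\cos\psi_i$ for some $\psi_i\in[0,\frac\pi2]$. With the triangle inequality, this gives

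$$\boldsymbol h_{ij}^\dagger\mathbf S_i\boldsymbol h_{ij}=P_i\|\boldsymbol h_{ij}\|^2\sin^2\psi_i,\qquad \boldsymbol h_{ii}^\dagger\mathbf S_i\boldsymbol h_{ii}\le P_i\|\boldsymbol h_{ii}\|^2\sin^2(\theta_i+\psi_i).$$

For each $\psi_i$, both relations are equalities for the admissible choice $\mathbf S_i=\boldsymbol w\boldsymbol w^\dagger$ with $\boldsymbol w=\sqrt{P_i}(\boldsymbol a\sin\psi_i+\boldsymbol b\cos\psi_i)$. Finally, replacing any $\psi_i>\frac\pi2-\theta_i$ by $\frac\pi2-\theta_i$ neither lowers the signal nor raises the interference. ■

## III. Multi-user MISO IC with single-user detection

### A. Problem reformulation

For general $m$ we do not compute the best trade-off between signal and interference. Instead we fix the target $\boldsymbol r\in\mathcal R$ and ask for the least power that supports it:

$$\begin{aligned}\min\quad&\sum_{i=1}^m\operatorname{tr}(\mathbf S_i)\\ \text{subject to}\quad&R_i(\mathcal S)\ge r_i,\quad i=1,\dots,m,\\ &\mathcal S\text{ admissible}.\end{aligned} \tag{4}$$

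We use the elementary fact that a little power can be removed along any direction in the range of a covariance matrix. If $\mathbf S\succeq\mathbf 0$ and $\boldsymbol v$ is a unit vector in $\operatorname{range}(\mathbf S)$, then

$$\mathbf S-\epsilon\boldsymbol v\boldsymbol v^\dagger\succeq\mathbf 0\quad\text{for all small }\epsilon>0. \tag{5}$$

Indeed, $\mathbf S$ is positive definite on its range, and both terms vanish on the orthogonal complement of that range.

### B. Optimality of beamforming for an $m$-user MISO IC

*Theorem 2:* Every point $\boldsymbol r$ of the SUD rate region, and in particular every boundary point, is attained exactly by beamforming. More precisely, problem (4) has a solution, and every solution satisfies

$$\operatorname{rank}(\mathbf S_i)\le1\quad\text{and}\quad R_i(\mathcal S)=r_i,\qquad i=1,\dots,m.$$

*Proof:* The constraint set of (4) is nonempty and compact, so a solution exists. Let $\mathcal S$ be any solution and fix $i$. If $\mathbf S_i=\mathbf 0$, then $0=R_i(\mathcal S)\ge r_i\ge0$ and both claims hold. Otherwise, take any unit vector $\boldsymbol v\in\operatorname{range}(\mathbf S_i)$ and replace $\mathbf S_i$ by $\mathbf S_i-\epsilon\boldsymbol v\boldsymbol v^\dagger$. For all small $\epsilon>0$, the new tuple is admissible by (5), uses less power, and causes no more interference at any other receiver. By minimality, its $i$th rate must therefore be below $r_i$. Letting $\epsilon\to0$ gives $R_i(\mathcal S)=r_i$. Also $\boldsymbol h_{ii}^\dagger\boldsymbol v\ne0$, since otherwise the $i$th rate would not have changed. Thus the linear map $\boldsymbol v\mapsto\boldsymbol h_{ii}^\dagger\boldsymbol v$ from $\operatorname{range}(\mathbf S_i)$ to the scalars is injective, and $\operatorname{rank}(\mathbf S_i)\le1$. ■

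Theorem 2 contains [1, Theorem 3]. It also covers Pareto-optimal points that maximize no weighted sum of rates. If time sharing is allowed, it applies to each of the rate tuples being shared.

### C. Interference-limited SUD rate region

The same proof handles additional constraints.

*Corollary 1:* Theorem 2 remains true if admissibility also requires any family of inequalities $\boldsymbol g^\dagger\mathbf S_i\boldsymbol g\le z^2$, with arbitrary vectors $\boldsymbol g$ and thresholds $z\ge0$.

*Proof:* The admissible set is still compact, and subtracting $\epsilon\boldsymbol v\boldsymbol v^\dagger$ preserves each such inequality. Nothing else about admissibility was used. ■

This includes interference limits, zero-forcing constraints, and per-antenna power limits. Taking $m=1$ and $r_1$ equal to the largest achievable rate shows that

$$\begin{aligned}\max\quad&\boldsymbol h^\dagger\mathbf S\boldsymbol h\\ \text{subject to}\quad&\boldsymbol g_k^\dagger\mathbf S\boldsymbol g_k\le z_k^2,\quad k=1,\dots,n,\\ &\operatorname{tr}(\mathbf S)\le P,\quad\mathbf S\succeq\mathbf 0\end{aligned}$$

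always has a solution of rank at most one. This is the subproblem [1, (33)], whose analysis takes up most of the original proof. The perturbation need not preserve *equality* constraints on the interference, which is consistent with the rank-two optimizer in [1, Example 1].

## IV. Numerical example

Consider three users with $(t_1,t_2,t_3)=(2,1,1)$ and $(P_1,P_2,P_3)=(2,1,1)$. Let

$$\boldsymbol h_{11}=\begin{bmatrix}1\\0\end{bmatrix},\qquad\boldsymbol h_{12}=\begin{bmatrix}0\\1\end{bmatrix},\qquad h_{22}=h_{33}=1,$$

and let all other channels be zero. The tuple $(\mathbf I,1,1)$ has rates $\boldsymbol r=(\log2,\log\frac32,\log2)$. User 3 is at its maximum rate, so $\boldsymbol r$ is a boundary point, with weights $(0,0,1)$. A boundary point can thus be reached with a covariance of rank two, and some selection among the covariances that reach it is necessary.

The construction of [7] returns $(\operatorname{diag}(1,0),1,1)$. Its rates $(\log2,\log2,\log2)$ dominate $\boldsymbol r$ but differ from it. In problem (4), the rate constraints read

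$$(\mathbf S_1)_{11}\ge1,\qquad S_2\ge\tfrac12\left(1+(\mathbf S_1)_{22}\right),\qquad S_3\ge1.$$

The unique solution is $(\operatorname{diag}(1,0),\frac12,1)$. It is a beamforming tuple whose rates are exactly $\boldsymbol r$, and it uses total power $\frac52$ in place of $4$.

## V. Conclusion

We have reproved the theorem of Shang, Chen, and Poor by minimizing power at fixed rates. At the minimum, every direction that a transmitter uses must be visible to its own receiver. A single-antenna receiver sees only one dimension, so each transmitter uses at most one beam, however many receivers it interferes with.
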